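# Generators with endomorphism rings of finite global dimension: surfaces, threefolds and plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leuschke proved that every reduced complete local ring of dimension one has a generator whose endomorphism ring has finite global dimension. He suggested that the same holds for every ring with finite, regular normalization. We determine which complete local rings of dimension at most two with algebraically closed residue field have such a generator, allowing nilpotents. We show that Leuschke's suggestion holds for excellent rings of dimension at most two and fails in every higher dimension. For three-dimensional domains we find the exact obstruction. For plane curves we replace his bound on the global dimension by the optimal constant 3.

## 1. Introduction

Commutative rings are Noetherian and modules are finitely generated. For a reduced ring $R$, write $\overline R$ for its normalization. Call an $R$-module $M$ a **resolving generator** if $R$ is a direct summand of $M$ and
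$$g(M):=\operatorname{gldim}\operatorname{End}_R(M)<\infty .$$

### Previous results

Artinian rings have resolving generators by Auslander [A]. Leuschke [L, Theorem 1.4] proved that a reduced complete local ring of dimension one has one with $g(M)\le n+1$. Here $n$ is the number of steps $R\rightsquigarrow\operatorname{End}(\mathfrak m)$ needed to reach $\overline R$. Related constructions are due to König [K] and Iyama [I], and Burban, Drozd and Gavran [BDG] treat all excellent reduced curves. At the end of [L, §1], Leuschke suggests that his theorem holds whenever $\overline R$ is finite over $R$ and regular.

For *normal* surface singularities the existence problem was solved by Dao, Iyama, Takahashi and Vial, building on work of Lipman, Wunram and Iyama–Wemyss. We use their result in the following form.

**Fact 1.1** ([DITV, Corollary 3.3 and its proof]). *Let $D$ be an excellent henselian normal local domain of dimension two with algebraically closed residue field.*

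1. *If $D$ is a rational singularity (possibly regular), it has a reflexive resolving generator, namely an additive generator of the first syzygies of maximal Cohen–Macaulay (MCM) modules.*
2. *If $\operatorname{Cl}(D)$ is finitely generated, then $D$ is rational. In residue characteristic zero it suffices that $\operatorname{Cl}(D)$ has finite rank.*

Dao, Faber and Ingalls [DFI, §3] extended this criterion to non-normal surfaces, but for modules that need not be generators. That problem can be solved with modules over $\overline R$, and these never have $R$ as a summand when $R\ne\overline R$. They also resolve normal crossing divisors. To my knowledge, no general result on generators was available for non-normal surfaces.

The known general bounds on $g(M)$ for curves grow with the singularity, and chains of overrings can give arbitrarily large global dimension [M]. A bound by the multiplicity $e(R)$ is also asserted in [L]. Its derivation uses $\ell(\overline R/R)=e(R)-1$, which fails for $k[[t^2,t^5]]$, and we do not use it. Constant bounds were known in special cases, such as finite Cohen–Macaulay type [L, Theorem 2.1] and the case $\operatorname{End}(\mathfrak m)=\overline R$ [F, §5].

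### New results

**Theorem A.** *Let $R$ be an excellent ring of dimension at most two, not necessarily reduced. Let $\mathcal S$ be the set of primes $\mathfrak p$ with $\dim R/\mathfrak p=2$.*

1. *If $\overline{R/\mathfrak p}$ is regular for all $\mathfrak p\in\mathcal S$, then $R$ has a resolving generator. In particular, every excellent ring of dimension at most one has one.*
2. *Suppose $R$ is henselian local with algebraically closed residue field. Then $R$ has a resolving generator if and only if $\overline{R/\mathfrak p}$ is a rational singularity for all $\mathfrak p\in\mathcal S$.*

*In both parts, if $R$ is reduced, the generator can be chosen reflexive.*

**Theorem B.**

1. *Let $R$ be an excellent henselian local domain of dimension three, with algebraically closed residue field of characteristic zero. Suppose $\overline R$ is regular or, more generally, has a torsion-free resolving generator. Then $R$ has a resolving generator if and only if $\overline{R/\mathfrak p}$ is a rational singularity for every height one prime $\mathfrak p$ such that $R_{\mathfrak p}$ is not regular.*
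2. *For every $d\ge3$, the $d$-dimensional hypersurface*
$$\mathbb C[[x,y,u,w,t_1,\dots,t_{d-3}]]\big/\big(w^2-u(x^3+y^3+u^3)^2\big)$$
*has regular normalization and no resolving generator.*

A **plane curve** is a ring $A/(f)$, where $(A,\mathfrak n)$ is a complete regular local ring of dimension two and $0\ne f\in\mathfrak n$. We make no assumption on reducedness, characteristic or residue field.

**Theorem C.** *Every plane curve has an MCM resolving generator $M$ with $g(M)\le3$.*

For a complete Gorenstein local ring, the representation dimension [L, Definition 2.2] is the infimum of $g(M)$ over MCM generators $M$.

**Corollary D.** *A plane curve has representation dimension at most 3, with equality if and only if it has infinite Cohen–Macaulay type. Its singularity category has Rouquier dimension at most 1.*

For comparison, the bound of [BFK] on this Rouquier dimension grows with the Loewy length of the Tjurina algebra. The bound 1 was known for special curves [ST].

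Several ingredients are classical. We build modules from conductor squares, as Milnor did, and normalize by endomorphism rings, following Grauert–Remmert and de Jong. Global dimension is estimated through an idempotent, as in [APT] and [D+]. The use of finitely generated Grothendieck groups comes from [DITV].

### Conventions

Let $\Lambda=\operatorname{End}_R(M)$. We regard right $\Lambda$-modules as contravariant additive functors on $\operatorname{add}M$, and write $h_Z=\operatorname{Hom}_R(-,Z)$. The functor $Z\mapsto h_Z$ identifies $\operatorname{add}M$ with the projective $\Lambda$-modules. For a quotient ring $\Gamma$ of $\Lambda$ and a $\Gamma$-module $X$, we have the standard inequality
$$\operatorname{pd}_\Lambda X\le\operatorname{pd}_\Gamma X+\operatorname{pd}_\Lambda\Gamma .\tag{1}$$

A module is *torsionless* if it embeds in a free module. Over a reduced ring this is the same as torsion-free. We also use the following fact.

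**(R)** *Over a reduced ring, the kernel $L$ of a map from a reflexive module $U$ to a torsion-free module $U'$ is reflexive.*

Indeed, $L\subseteq L^{**}\subseteq U$ and $L^{**}/L$ is torsion, so $L^{**}$ maps to zero in $U'$.

## 2. A gluing theorem

Let $R\to S$ be a module-finite ring homomorphism of one of the following two kinds.

* **Quotient case:** $S=R/J$. Let $\mathcal F$ be the category of all $S$-modules. Put $I=\operatorname{ann}_RJ$ and $\rho U=U/JU$.
* **Birational case:** $R\subseteq S\subseteq Q$, where $Q$ is the total quotient ring of $R$. Let $\mathcal F$ be the category of torsion-free $S$-modules. Put $I=\operatorname{ann}_R(S/R)$ and $\rho U=(S\otimes_RU)/\text{torsion}$. For torsion-free $U$ we have $\rho U=SU\subseteq Q\otimes U$.

In both cases, $R$-linear maps between objects of $\mathcal F$ are $S$-linear. For $Z\in\mathcal F$ we have $\rho Z=Z$, and the natural map $U\to\rho U$ gives
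$$\operatorname{Hom}_S(\rho U,Z)=\operatorname{Hom}_R(U,Z).\tag{2}$$

**Lemma 2.1.** *Let $G\in\mathcal F$ be a resolving generator of $S$, with $s=g(G)$. Let $N$ be an $R$-module such that $\rho N$ is $S$-free, and put $\Lambda=\operatorname{End}_R(N\oplus G)$.*

1. *For every $\Lambda$-module $X$, the composite functor $X\rho$ has projective dimension at most $s$. The natural map $X\rho\to X$ is bijective on $G$.*
2. *For $Z\in\mathcal F$ we have $\operatorname{pd}_\Lambda h_Z\le s$. If $Z$ is torsionless over $S$, then $\operatorname{pd}_\Lambda h_Z\le\max(s-1,0)$.*

*Proof.* The functor $\rho$ sends $\operatorname{add}(N\oplus G)$ into $\operatorname{add}G$. Composition with $\rho$ is thus an exact functor from $\operatorname{End}(G)$-modules to $\Lambda$-modules. It preserves projectives by (2). Hence
$$\operatorname{pd}_\Lambda X\rho\le\operatorname{pd}_{\operatorname{End}(G)}X(G).$$
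Since $\rho G=G$, the first statement follows. For the second, $h_Z=h_Z\rho$ by (2). If $Z$ is torsionless, then $\operatorname{Hom}(G,Z)$ is a submodule of a projective $\operatorname{End}(G)$-module. ∎

**Theorem 2.2 (Gluing).** *Let $G\in\mathcal F$ be a resolving generator of $S$, and let $V$ be a torsionless resolving generator of $B=R/I$. Put $s=g(G)$ and $b=g(V)$. Then $R$ has a resolving generator $M=N\oplus G$ with $g(M)\le s+b+2$.*

*In the birational case, $M$ is torsion-free and $g(M)\le\max(s,1)+b+1$. If in addition $R$ is reduced, $S$ is reflexive over $R$, $G$ is reflexive over $S$, and $V$ is reflexive over $B$, then $M$ is reflexive over $R$.*

*Proof.* Write $V=B\oplus V'$. Choose a surjection $\pi:F\to V$ from a free $R$-module which is the direct sum of $R\to B$ and a surjection $F'\to V'$. Put $V^*=\operatorname{Hom}_B(V,B)$. For $\lambda\in V^*$, let $\tilde\lambda:F\to R$ be a lift of $\lambda\pi$.

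We first construct an exact sequence
$$0\to Y\to N\to V\to0$$
with these properties:

* (a) $R$ is a summand of $N$, and $\rho N$ is $S$-free.
* (b) $Y\in\mathcal F$, and every map from an object of $\mathcal F$ to $N$ has image in $Y$.
* (c) Every endomorphism of $V$ lifts to $N$.

*The quotient case.* Put $K=\ker\pi$, $N=F/JK$ and $Y=K/JK$. Since $JI=0$, the summand $R$ of $F$ is a summand of $N$. Also $\rho N=F/JF$. This proves (a).

An endomorphism of $V$ lifts to $F$. The lift preserves $K$, hence $JK$, which proves (c).

For (b), note that $JY=0$, and suppose $u\in F$ satisfies $Ju\subseteq JK$. Since $\tilde\lambda(K)\subseteq I$, we get $J\tilde\lambda(u)\subseteq JI=0$. Thus $\tilde\lambda(u)\in I$, that is, $\lambda(\pi u)=0$, for all $\lambda\in V^*$. As $V$ is torsionless, $u\in K$. So every element of $N$ killed by $J$ lies in $Y$.

*The birational case.* Here $I$ is also an ideal of $S$, and $B\subseteq S/I$. Since $V$ is torsionless, there are natural inclusions
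$$V\subseteq\operatorname{Hom}_B(V^*,B)\subseteq W:=\operatorname{Hom}_B(V^*,S/I).$$
Let $P=S\otimes_RF$, and let $\varphi:P\to W$ be the $S$-linear extension of $\pi$. Put
$$N=\varphi^{-1}(V),\qquad Y=\ker\varphi .$$
Then $F\subseteq N\subseteq P$, so $N\to V$ is onto and $\rho N=P$. The construction respects direct sums, and the summand $R\to B$ of $\pi$ contributes the summand $R$ of $N$. This proves (a).

An endomorphism of $V$ induces an $S$-linear endomorphism of $W$. It also lifts to $F$, and the lift extends to $P$. These two endomorphisms are compatible with $\varphi$ on $F$, hence on $P$. This proves (c).

For (b), a map $Z\to N\subseteq P$ with $Z\in\mathcal F$ is $S$-linear. Its image in $W$ is therefore an $S$-submodule contained in $V$. If $v$ lies in this submodule, then $(S/I)\lambda(v)\subseteq B$ for all $\lambda\in V^*$. Since $I$ is the full annihilator of $S/R$, this forces $\lambda(v)=0$ for all $\lambda$. Hence $v=0$.

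*The global dimension.* In either case put $M=N\oplus G$, $\Lambda=\operatorname{End}_R(M)$ and $\Gamma=\operatorname{End}_B(V)$. By (b), every endomorphism of $M$ preserves $Y\oplus G$. This gives a ring homomorphism $\Lambda\to\Gamma$ with kernel $\operatorname{Hom}(M,Y\oplus G)$. It is surjective by (c).

Put $p=\operatorname{pd}_\Lambda h_Y$. Then $\operatorname{pd}_\Lambda\Gamma\le p+1$. By (1), every $\Gamma$-module has projective dimension at most $b+p+1$ over $\Lambda$.

By (2), every map $M\to Y\oplus G$ factors through $\rho M\in\operatorname{add}G$. Thus every $\Lambda$-module that vanishes on $G$ is a $\Gamma$-module. For any $\Lambda$-module $X$, Lemma 2.1 now gives an exact sequence
$$0\to X_1\to X\rho\to X\to X_2\to0$$
in which $X_1,X_2$ are $\Gamma$-modules and $\operatorname{pd}X\rho\le s$. Hence
$$\operatorname{pd}_\Lambda X\le\max(s,\ b+p+2).$$
Both bounds follow from Lemma 2.1(2), because $Y\subseteq P$ is torsionless in the birational case.

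*Reflexivity.* Assume the additional hypotheses. The module $G$ is the kernel of a map of free $S$-modules, so it is reflexive over $R$ by (R).

Let $\lambda_1,\dots,\lambda_m$ generate $V^*$, and extend the $\tilde\lambda_i$ to maps $P\to S$. Then $\varphi(u)(\lambda_i)$ is the class of $\tilde\lambda_i(u)$ modulo $I$. Since $V=\operatorname{Hom}_B(V^*,B)$, we obtain
$$N=\{u\in P:\tilde\lambda_i(u)\in R\text{ for all }i\}.$$
So $N$ is isomorphic to the kernel of a map $P\oplus R^m\to S^m$, and (R) applies again. ∎

For a singular reduced complete curve, take $S=\operatorname{End}(\mathfrak m)$. Then $B$ is a field, and $V=B$ gives $N=R$ and $b=0$. Iterating recovers Leuschke's theorem with its bound $n+1$.

## 3. Existence

For a reduced excellent ring $R$, let $\mathfrak c=\operatorname{ann}_R(\overline R/R)$ be the conductor. It contains a nonzerodivisor, and $V(\mathfrak c)$ is the non-normal locus. The rings between $R$ and $\overline R$ are excellent and satisfy the ascending chain condition, so we may use Noetherian induction on them.

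**Proposition 3.1.** *Let $R$ be reduced and excellent, with $\dim R/\mathfrak c\le1$. If $\overline R$ has a reflexive resolving generator, so does $R$.*

*Proof.* We use induction on $\dim R/\mathfrak c$ and, within that, Noetherian induction. There is nothing to prove if $R=\overline R$. Otherwise choose $\mathfrak p\in\operatorname{Ass}(\overline R/R)$, so that $\mathfrak p\supseteq\mathfrak c$. Put $S=R:_Q\mathfrak p$.

If $\mathfrak pS\not\subseteq\mathfrak p$, then $\mathfrak pR_{\mathfrak p}$ is invertible and $R_{\mathfrak p}$ is a discrete valuation ring. This contradicts $\mathfrak p\supseteq\mathfrak c$. So $S=\mathfrak p:_Q\mathfrak p$ is a ring between $R$ and $\overline R$.

By the choice of $\mathfrak p$, the module $S/R$ contains a copy of $R/\mathfrak p$. Hence $S\ne R$ and $\operatorname{ann}(S/R)=\mathfrak p$. Also $S\cong\operatorname{Hom}_R(\mathfrak p,R)$ is reflexive by (R).

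The conductor of $S$ contains $\mathfrak c$, so $S$ has a reflexive resolving generator by induction. The domain $B=R/\mathfrak p$ has dimension at most one, so $\overline B$ is regular. The non-normal locus of $B$ is empty or has dimension less than $\dim R/\mathfrak c$. By induction, $B$ also has a reflexive resolving generator. Apply Theorem 2.2. ∎

**Proposition 3.2.** *Let $0=J_0\subset J_1\subset\dots\subset J_n=R$ be ideals with $J_i/J_{i-1}\cong R/\mathfrak p_i$, where the $\mathfrak p_i$ are prime. If each domain $R/\mathfrak p_i$ has a torsion-free resolving generator, then $R$ has a resolving generator.*

*Proof.* The case $n=1$ is clear. For $n>1$, the ring $R/J_1$ has a resolving generator by induction, and $\operatorname{ann}J_1=\mathfrak p_1$. Apply the quotient case of Theorem 2.2. ∎

**Proof of existence in Theorem A.** Assume the hypothesis of (1), or the rationality condition in (2). Then $\overline{R/\mathfrak p}$ has a reflexive resolving generator for every prime $\mathfrak p$. Indeed, this ring is either regular or covered by Fact 1.1(1).

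The non-normal locus of $R/\mathfrak p$ has dimension at most one. By Proposition 3.1, each $R/\mathfrak p$ has a reflexive resolving generator. Proposition 3.2, applied to any prime filtration, gives a resolving generator of $R$.

If $R$ is reduced, then $\overline R$ is the product of the rings $\overline{R/\mathfrak p}$ over the minimal primes. So Proposition 3.1 applies directly to $R$ and gives a reflexive one. ∎

In higher dimension we need a different chain of rings. The chain in Proposition 3.1 can introduce finite covers of components of the non-normal locus, and a cover of a rational surface singularity need not be rational. The next argument avoids such covers.

**Proposition 3.3.** *Let $R$ be reduced and excellent. Suppose that $\overline R$ and all reduced quotient rings of $R/\mathfrak c$ have torsion-free resolving generators. Then so does $R$.*

*Proof.* We may assume $R\neq\overline R$. Let $\mathfrak a$ be the radical of $\mathfrak c$ in $\overline R$. If $\mathfrak a=\mathfrak c$, then $R/\mathfrak c$ is reduced, and Theorem 2.2 applies with $S=\overline R$.

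Otherwise $R+\mathfrak a\supsetneq R$, because $\mathfrak c$ is the largest ideal of $\overline R$ contained in $R$. The conductor of $R+\mathfrak a$ contains $\mathfrak a$, and $(R+\mathfrak a)/\mathfrak a$ is a quotient of $R/\mathfrak c$. So $R+\mathfrak a$ inherits the hypotheses. By Noetherian induction it has a torsion-free resolving generator.

We have $R+\mathfrak a^j=R$ for large $j$. For each $j\ge1$, refine the inclusion $R+\mathfrak a^{j+1}\subseteq R+\mathfrak a^j$ to a chain of $R$-modules with factors of the form $R/\mathfrak p$, with $\mathfrak p$ prime. These primes contain $\mathfrak c$. Each module $C$ in the chain equals $R+(C\cap\mathfrak a^j)$. It is a ring, since $\mathfrak a^{2j}\subseteq\mathfrak a^{j+1}\subseteq C$.

Let $C\subset C'$ be consecutive terms, with $C'/C\cong R/\mathfrak p$. The ideal $C\cap\mathfrak a^j$ annihilates $C'/C$. Hence $R\to C/\operatorname{ann}_C(C'/C)$ is surjective, with kernel $\mathfrak p$. By hypothesis, $R/\mathfrak p$ has a torsion-free resolving generator. Theorem 2.2 therefore gives a torsion-free resolving generator of $C$ from one of $C'$. After finitely many such steps we reach $R$. ∎

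## 4. Obstructions

Write $K_0$ and $G_0$ for the Grothendieck groups of projective modules and of all modules. The following observation is essentially in [DITV, §2].

**Lemma 4.1.** *Let $R$ be local with a resolving generator $M$, and put $\Lambda=\operatorname{End}_R(M)$. For every $f\in R$, the groups $G_0(\Lambda_f)$ and $G_0(R_f)$ are finitely generated.*

*Proof.* The ring $\Lambda$ is semilocal, so its projective modules are determined by their tops. Hence $G_0(\Lambda)=K_0(\Lambda)$ embeds in the finitely generated group $K_0(\Lambda/\operatorname{rad}\Lambda)$. The exact functor $X\mapsto X(R)$ sends $h_Z$ to $Z$, so it induces a surjection $G_0(\Lambda)\to G_0(R)$. Finally, localization is surjective on $G_0$. ∎

Recall that for a normal domain $D$ and $0\neq f\in D$, the map $\operatorname{Cl}(D)\to\operatorname{Cl}(D_f)$ is surjective with finitely generated kernel.

**Proof of necessity in Theorem A(2)** (compare [DFI, §3]). Let $\mathfrak p\in\mathcal S$, which is a minimal prime. Choose $f\notin\mathfrak p$ that lies in all other minimal primes and makes $(R/\mathfrak p)_f$ normal. By dévissage, $G_0(R_f)=G_0((R/\mathfrak p)_f)$. This group surjects onto $\operatorname{Cl}((R/\mathfrak p)_f)$. By Lemma 4.1, $\operatorname{Cl}(\overline{R/\mathfrak p})$ is therefore finitely generated. Fact 1.1(2) completes the proof of Theorem A. ∎

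The next theorem gives an obstruction that comes from the singular locus.

**Theorem 4.2.** *Let $R$ be an excellent local domain with a resolving generator $M$. Let $\mathfrak p$ be a height one prime such that $R_{\mathfrak p}$ is not regular. Then $\operatorname{Cl}(\overline{R/\mathfrak p})$ has finite rank.*

*Proof.* Put $\Lambda=\operatorname{End}_R(M)$, and let $\kappa$ be the residue field of $R_{\mathfrak p}$. The ring $\Lambda_{\mathfrak p}$ has finite global dimension. For a right $\Lambda_{\mathfrak p}$-module $X$ and a simple left $\Lambda_{\mathfrak p}$-module $Y$, put
$$\chi(X,Y)=\sum_i(-1)^i\dim_\kappa\operatorname{Tor}_i^{\Lambda_{\mathfrak p}}(X,Y).$$
This is additive in $X$.

*Step 1: there are simple modules $X,Y$ with $\chi(X,Y)\ne0$.*

Suppose not. Then each $\chi(-,Y)$ vanishes on all modules of finite length. Choose a map $R_{\mathfrak p}^n\to M_{\mathfrak p}$ that becomes an isomorphism over the fraction field. It induces a map of projective $\Lambda_{\mathfrak p}$-modules
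$$P_1=\operatorname{Hom}(M_{\mathfrak p},R_{\mathfrak p}^n)\longrightarrow P_2=\operatorname{Hom}(M_{\mathfrak p},M_{\mathfrak p}).$$
Its kernel and cokernel have finite length, because $R_{\mathfrak p}$ is a one-dimensional local domain. So $\dim_\kappa P_1\otimes Y=\dim_\kappa P_2\otimes Y$ for every simple $Y$.

Thus $P_1$ and $P_2$ have isomorphic tops, and so $P_1\cong P_2$. Since $R_{\mathfrak p}\in\operatorname{add}M_{\mathfrak p}$, this gives $M_{\mathfrak p}\cong R_{\mathfrak p}^n$. Then $R_{\mathfrak p}$ is Morita equivalent to $\Lambda_{\mathfrak p}$, hence regular. This is a contradiction.

*Step 2: spreading out.*

Fix such $X$ and $Y$. Both are killed by $\mathfrak p$. Choose $f\notin\mathfrak p$ such that $D=(R/\mathfrak p)_f$ is regular. Choose nonzero cyclic $\Lambda_f$-submodules $X_0\subseteq X$ and $Y_0\subseteq Y$. They are finitely generated $D$-modules whose localizations at $\mathfrak p$ are $X$ and $Y$. Define
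$$\theta:G_0(\Lambda_f)\to G_0(D)=K_0(D),\qquad[Z]\mapsto\sum_i(-1)^i[\operatorname{Tor}^{\Lambda_f}_i(Z,Y_0)].$$
The element $\gamma=\theta[X_0]$ has rank $\chi(X,Y)\ne0$. For a projective $D$-module $E$, computing with a projective resolution of $Y_0$ gives
$$\operatorname{Tor}_i^{\Lambda_f}(E\otimes_DX_0,Y_0)=E\otimes_D\operatorname{Tor}_i^{\Lambda_f}(X_0,Y_0).$$
Hence the image of $\theta$ contains $\gamma K_0(D)$.

Elements of rank zero in the ring $K_0(D)$ are nilpotent, so $\gamma$ is a unit of $K_0(D)\otimes\mathbb Q$. Thus $\theta\otimes\mathbb Q$ is surjective. By Lemma 4.1, $K_0(D)$ has finite rank. The determinant maps it onto $\operatorname{Pic}(D)=\operatorname{Cl}(D)$. Since $D=(\overline{R/\mathfrak p})_f$, the theorem follows. ∎

**Proof of Theorem B.** (1) As $R$ is a catenary local domain, its height one primes are the primes with $\dim R/\mathfrak p=2$. Such a prime contains $\mathfrak c$ exactly when $R_{\mathfrak p}$ is not regular.

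Necessity follows from Theorem 4.2 and Fact 1.1(2). Conversely, suppose the rationality condition holds. By Theorem A(2), every reduced quotient of $R/\mathfrak c$ has a reflexive resolving generator. Apply Proposition 3.3.

(2) Put $A=\mathbb C[[x,y,u,t_1,\dots,t_{d-3}]]$ and $q=x^3+y^3+u^3$. Setting $w=qz$ identifies the ring in question with
$$R=A\oplus Aqz\ \subset\ A[z]/(z^2-u)=\mathbb C[[x,y,z,t_1,\dots,t_{d-3}]].$$
The ring on the right is regular, and it is finite and birational over $R$. So it equals $\overline R$.

The conductor is the height one prime $\mathfrak p=(q,w)$. We have $R/\mathfrak p=D[[t_1,\dots,t_{d-3}]]$, where $D=\mathbb C[[x,y,u]]/(q)$. The ring $D$ is the completed cone over an elliptic curve, so it is normal and not rational. By Fact 1.1(2), $\operatorname{Cl}(D)$ has infinite rank.

The ring $R/\mathfrak p$ is normal, and $\operatorname{Cl}(D)\to\operatorname{Cl}(R/\mathfrak p)$ is injective because the extension is flat and local. By Theorem 4.2, $R$ has no resolving generator. ∎

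## 5. Plane curves

Let $R=A/(f)$ be a plane curve, with maximal ideal $\mathfrak m$ and residue field $k$. Write $\mathfrak n=(x,y)$. Then $T=\operatorname{gr}_{\mathfrak n}A$ is a polynomial ring in two variables over $k$. Assume for now that $e=\operatorname{ord}f\ge2$, and put $r=e-1$.

The ring $\operatorname{gr}_{\mathfrak m}R$ is the quotient of $T$ by one form of degree $e$. So $\mathfrak m^a/\mathfrak m^{a+1}=T_a$ for $a\le r$, and $\mathfrak m^a/\mathfrak m^{a+1}$ has length $e$ for $a\ge r$. Since $\operatorname{gr}_{\mathfrak m}R$ has positive depth,
$$\mathfrak m^i:_R\mathfrak m^j=\mathfrak m^{i-j}\qquad(i,j\ge0),\tag{3}$$
where $\mathfrak m^a=R$ for $a\le0$.

Let $S=\bigcup_n(\mathfrak m^n:_Q\mathfrak m^n)$ be the blow-up of $R$. We use its standard properties [Li, §1]: it is finite and birational over $R$, we have $\mathfrak mS=tS$ for a nonzerodivisor $t\in\operatorname{rad}S$, and $\mathfrak m^n=t^nS$ for large $n$. Its spectrum is the strict transform of the curve in the blow-up of $\operatorname{Spec}A$. So $S$ is a finite product of plane curves.

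**Lemma 5.1.** *For $a\ge0$ we have $t^aS\cap R=\mathfrak m^a$. Moreover,*
$$R:_QS=\mathfrak m^r=t^rS,$$
$$\mathfrak m^i:_Q\mathfrak m^j=\mathfrak m^{i-j}+t^{r-j}S\qquad(0\le i,j\le r).$$

*Proof.* If $u\in t^aS\cap R$, then $u\mathfrak m^n\subseteq\mathfrak m^{a+n}$ for large $n$. So $u\in\mathfrak m^a$ by (3).

The $R$-length of $t^aS/t^{a+1}S$ is independent of $a$, and taking $a$ large shows that it equals $e$. Comparing the two filtrations gives, for $0\le a\le r$,
$$\ell(t^aS/\mathfrak m^a)=\sum_{i\ge a}\big(e-\ell(\mathfrak m^i/\mathfrak m^{i+1})\big)=\binom{r-a+1}2 .$$
In particular $t^rS=\mathfrak m^r$.

For $0\le j\le r$ it follows that $R+t^{r-j}S\subseteq R:_Q\mathfrak m^j$. Modulo $R$, the left side is $t^{r-j}S/\mathfrak m^{r-j}$, of length $\binom{j+1}2$. Modulo $R$, the right side is $\operatorname{Ext}_R^1(R/\mathfrak m^j,R)$. By Gorenstein duality its length is $\ell(R/\mathfrak m^j)=\binom{j+1}2$. Therefore
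$$R:_Q\mathfrak m^j=R+t^{r-j}S .$$
Taking $j=r$ gives $S=R:_Q\mathfrak m^r$. As $\mathfrak m^r$ is reflexive, $R:_QS=\mathfrak m^r$.

Finally, $t^{r-j}S\subseteq\mathfrak m^i:_Q\mathfrak m^j\subseteq R+t^{r-j}S$. The last formula now follows from (3) and the modular law. ∎

The next proposition shows that the global dimension does not accumulate along a sequence of blow-ups.

**Proposition 5.2.** *Let $G$ be a torsion-free resolving generator of $S$, and put*
$$N=R\oplus\mathfrak m\oplus\dots\oplus\mathfrak m^{r-1}.$$
*Then $g(N\oplus G)\le\max(g(G),3)$.*

*Proof.* Put $M=N\oplus G$ and $\Lambda=\operatorname{End}_R(M)$. We are in the birational case of §2. Since $\rho\,\mathfrak m^j=t^jS$ is free, Lemma 2.1 applies.

*Step 1: a quotient of $\Lambda$.*

For $i<r$, the image of a map $G\to\mathfrak m^i$ is an $S$-module contained in $R$. By Lemma 5.1 it lies in $\mathfrak m^r\subseteq\mathfrak m^{i+1}$. Thus
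$$\operatorname{Hom}(G,N)=\operatorname{Hom}(G,\mathfrak mN).\tag{4}$$
So every endomorphism of $M$ preserves $\mathfrak mN\oplus G$, and
$$\mathfrak J=\operatorname{Hom}(M,\mathfrak mN\oplus G)$$
is a two-sided ideal of $\Lambda$. As $\mathfrak m^r\cong S$, we have $\mathfrak mN\in\operatorname{add}M$. Hence $\mathfrak J$ is a projective right module, and $\Gamma=\Lambda/\mathfrak J$ has $\operatorname{pd}_\Lambda\Gamma\le1$.

All matrix entries of $\Gamma$ involving $G$ vanish. By Lemma 5.1, the remaining entries are
$$\operatorname{Hom}(\mathfrak m^j,\mathfrak m^i)\big/\operatorname{Hom}(\mathfrak m^j,\mathfrak m^{i+1})=T_{i-j}\qquad(0\le i,j<r),$$
and composition is multiplication in $T$. So $\Gamma$ is a Beilinson algebra. Its right modules $X$ are the graded $T$-modules concentrated in degrees $1-r,\dots,0$, with $X(\mathfrak m^j)$ placed in degree $-j$.

For a graded $T$-module $E$, write $E_{\le0}=E/E_{>0}$. The indecomposable projective $\Gamma$-modules are the $T(i)_{\le0}$ with $0\le i<r$. Suppose $E$ is finitely generated and vanishes in degrees below $1-r$. Truncating its minimal graded free resolution gives a projective resolution of $E_{\le0}$ over $\Gamma$. By (1),
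$$\operatorname{pd}_\Lambda E_{\le0}\le\operatorname{pd}_TE+1.\tag{5}$$
In particular, every $\Gamma$-module has projective dimension at most 3 over $\Lambda$.

Since $\Lambda$ is module-finite over a local ring, its global dimension is the maximum of the projective dimensions of its simple modules. Let $X$ be a simple $\Lambda$-module.

*Step 2: the case $X(G)=0$.*

Here $X(N)$ is a simple $\operatorname{End}(N)$-module. By Nakayama's lemma, the ideal $\operatorname{Hom}(N,\mathfrak mN)$ lies in the radical of $\operatorname{End}(N)$. So $\mathfrak J$ kills $X$, and $\operatorname{pd}_\Lambda X\le3$ by Step 1.

*Step 3: the case $X(G)\ne0$.*

The map $X\rho\to X$ is nonzero, so there is an exact sequence
$$0\to X_1\to X\rho\to X\to0$$
with $\operatorname{pd}X\rho\le g(G)$ and $X_1(G)=0$. It suffices to show that $\operatorname{pd}_\Lambda X_1\le2$.

The $\operatorname{End}(G)$-module $X(G)$ is simple. Hence $t\in\operatorname{rad}S$ acts as zero on $X(Z)$ for all $Z\in\operatorname{add}G$. Suppose $\alpha:M\to N$ has image in $\mathfrak mN$. Then $\rho\alpha$ has image in $t\cdot\rho N$, so $\rho\alpha$ is divisible by $t$, and $X(\rho\alpha)=0$.

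Together with (4), this shows that $X(\rho N)$ is a $\Lambda$-submodule of $X(\rho M)$, and that it is killed by $\mathfrak J$. Its image in the simple module $X$ vanishes on $G$, so that image is zero. Therefore $X_1$ is this submodule. It is a $\Gamma$-module, and with $L=X(S)$ there are natural identifications
$$X_1(\mathfrak m^j)=X(t^jS)=\operatorname{Hom}_S(t^jS,S)\otimes_SL=t^{-j}S\otimes_SL .$$

Consequently $X_1=E_{\le0}$, where
$$E=\bigoplus_{a\ge1-r}t^aS\otimes_SL .$$
Since $\mathfrak mL=tL=0$, multiplication makes $E$ a graded module over $\operatorname{gr}_{\mathfrak m}R$, and hence over $T$.

Identify each $E_a$ with $L$ using the generator $t^a$. The two variables of $T$ then act by $x/t$ and $y/t$. These elements generate the unit ideal of $S$. It follows that $E_{a+1}=T_1E_a$ for all $a\ge1-r$, and that no nonzero element of $E$ is killed by $T_1$.

So $E$ is finitely generated, and it is either zero or of positive depth. By the Auslander–Buchsbaum formula, $\operatorname{pd}_TE\le1$. Now (5) gives $\operatorname{pd}_\Lambda X_1\le2$. ∎

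**Proof of Theorem C.** Over a plane curve, the torsion-free modules are the MCM modules. We use induction on $\delta=\ell(\overline{R_{\rm red}}/R_{\rm red})$.

If $\delta=0$, then $R=A/(y^a)$ for suitable generators $x,y$ of $\mathfrak n$. Take $M=\bigoplus_{i=1}^aA/(y^i)$ and $\Lambda=\operatorname{End}_R(M)$. We have
$$\operatorname{Hom}_A(A/(y^i),A/(y^j))=y^{\max(j-i,0)}A/y^jA .$$
Hence $x$ is a central nonzerodivisor in $\operatorname{rad}\Lambda$, and $\Lambda/x\Lambda=\operatorname{End}(M/xM)$. This is the Auslander algebra of the Artinian principal ideal ring $A/(x,y^a)$, so it has global dimension at most 2 [A]. By change of rings, $\operatorname{gldim}\Lambda\le3$.

If $\delta>0$, then $e\ge2$. The ring $S_{\rm red}$ is the blow-up of $R_{\rm red}$. It is strictly larger than $R_{\rm red}$, whose maximal ideal is not invertible. So each local factor of $S$ is a plane curve with smaller $\delta$. By induction, and taking the product over the factors, $S$ has a torsion-free resolving generator $G$ with $g(G)\le3$. Proposition 5.2 finishes the proof. ∎

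For reduced $R$ the generator is explicit. It is the direct sum of $\overline R$ and the ideals $\mathfrak m_{R'}^{\,i}$, where $R'$ runs through $R$ and its infinitely near local rings, and $0\le i\le e(R')-2$.

**Proof of Corollary D.** As $R$ is Gorenstein, every MCM module $Z$ is the kernel of a map of free modules. So, for any MCM generator $M$, the functor $h_Z$ is a second syzygy over $\operatorname{End}_R(M)$.

If $g(M)\le2$, then every such $h_Z$ is projective. Since $M$ is a generator, every MCM module lies in $\operatorname{add}M$, and $R$ has finite Cohen–Macaulay type. Conversely, finite type gives representation dimension at most 2 by [L, Theorem 2.1]. With Theorem C, this proves the first assertion.

Now take $M$ as in Theorem C. Then $\operatorname{pd}h_Z\le1$. Evaluating a projective resolution at $R$ gives an exact sequence
$$0\to M_1\to M_0\to Z\to0,\qquad M_0,M_1\in\operatorname{add}M .$$
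By Buchweitz's theorem, every object of the singularity category is isomorphic to an MCM module. So every object is the cone of a map in $\operatorname{add}M$, and the Rouquier dimension is at most 1. ∎

## References

Statement numbers refer to the arXiv versions where these are listed.

[A] M. Auslander, *Representation dimension of Artin algebras*, Queen Mary College Mathematics Notes, 1971.

[APT] M. Auslander, M. I. Platzeck, G. Todorov, *Homological theory of idempotent ideals*, Trans. Amer. Math. Soc. 332 (1992).

[BDG] I. Burban, Yu. Drozd, V. Gavran, *Singular curves and quasi-hereditary algebras*, arXiv:1503.04565.

[BFK] M. Ballard, D. Favero, L. Katzarkov, *Orlov spectra: bounds and gaps*, Invent. Math. 189 (2012).

[D+] H. Dao, O. Iyama, S. B. Iyengar, R. Takahashi, M. Wemyss, Y. Yoshino, *Noncommutative resolutions using syzygies*, arXiv:1609.04842.

[DFI] H. Dao, E. Faber, C. Ingalls, *Noncommutative (crepant) desingularizations and the global spectrum of commutative rings*, arXiv:1401.3000.

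[DITV] H. Dao, O. Iyama, R. Takahashi, C. Vial, *Non-commutative resolutions and Grothendieck groups*, arXiv:1205.4486.

[F] E. Faber, *Trace ideals, normalization chains, and endomorphism rings*, arXiv:1901.04766.

[I] O. Iyama, *Rejective subcategories of artin algebras and orders*, preprint, 2003.

[K] S. König, *Every order is the endomorphism ring of a projective module over a quasi-hereditary order*, Comm. Algebra 19 (1991).

[L] G. J. Leuschke, *Endomorphism rings of finite global dimension*, Canad. J. Math. 59 (2007), arXiv:math/0505323.

[Li] J. Lipman, *Stable ideals and Arf rings*, Amer. J. Math. 93 (1971).

[M] A. Mousavidehshikh, *Constructing endomorphism rings of large finite global dimension*, arXiv:1808.01704.

[ST] K. Shimada, R. Takahashi, *On the radius of the category of extensions of matrix factorizations*, arXiv:1907.07473.
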